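# Existence and mass bounds for stars in Einstein–Weyl gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluid stars in gravity with a Weyl-squared term have so far been obtained numerically or in a weak field approximation. We prove that in Einstein–Weyl gravity a regular, asymptotically flat star of finite radius exists for every coupling $\alpha>0$ and every central pressure, for a large class of equations of state. These stars have positive mass and a strictly repulsive Yukawa tail. They obey $2M<\frac89R_*+21/m$, where $m$ is the mass of the spin-two ghost. Their maximum mass is finite and grows like $\sqrt\alpha$, while their compactness and surface redshift can be arbitrarily large. The method involves no expansion in the coupling or in the field strength.

## 1 Introduction

Adding quadratic curvature terms to General Relativity (GR) gives the action

$$\mathcal S=\int d^4x\sqrt{-g}\,\big[\gamma R-\alpha\,C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}+\beta R^2+\mathcal L_{mat}\big].$$

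The theory is renormalizable, and its two massive modes add Yukawa terms to the Newtonian potential [1]. The spin-two mode is a ghost of mass $m=\sqrt{\gamma/2\alpha}$.

Bonanno and Silveravalle [2] constructed stars of this theory numerically for two equations of state. They found that the Weyl term dominates the deviation from GR and strongly raises the maximum mass, and that the usual quasi-local masses disagree outside the star. Silveravalle and Zuccotti [3] continued the numerical study in the Einstein–Weyl theory, $\beta=0$, and observed that $M$ approaches $0.623/m$ at large central density. That matter does not generate the GR solutions was noted in [1,4,5]. Light objects smaller than their Schwarzschild radius were found in [6] in the weak field regime.

Rigorous global results are scarce, because a generic solution contains a mode growing like $e^{mr}$. Goldstein and Jejjala [7] recently gave a computer assisted existence proof for black holes with horizon radius near $1/m$. For stars we know of no counterpart of the GR existence theorems [8,9] or of Buchdahl's inequality [10].

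We supply both for $\beta=0$, and determine how the maximum mass scales with $\alpha$. We use a variant of the conformal reduction of [11], a shooting argument of Ważewski type [12], and a finite radius argument modelled on [9]. The new ingredient is a pair of inequalities that a solution can violate only transversally and, because a corrected Komar mass is positive, never simultaneously.

Section 2 sets up the equations. Section 3 proves existence and describes the external field. Section 4 derives the mass bounds, and section 5 concludes.

## 2 Fluid model and field equations

### 2.1 General framework

We set $\beta=0$, $\gamma=1/16\pi$ and $\kappa=2/3m^2$, so that $1/m=\sqrt{32\pi\alpha}$. The metric is

$$g=-N(s)^2dt^2+r(s)^2\,(ds^2+d\Omega^2),$$

and a prime denotes $d/ds$. Define

$$z=\frac{r'}r,\qquad \nu=\frac{N'}N,\qquad a=\frac rN,\qquad y=\frac{a'}a=z-\nu,\qquad w=1+y'-y^2 .$$

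The metric functions of [2] are $h=N^2$ and $f=z^2$, but we do not assume that $r$ is monotone. Zeros of $y$ are light rings. For the Schwarzschild metric $w=6M/r$.

For the fluid we write

$$D=8\pi\rho,\quad P=8\pi p,\quad \sigma=D+P,\quad T=D-3P,\quad Q=D+3P .$$

These are functions of $H=\int_0^p dp/(\rho+p)$, extended by zero to $H\le0$.

**Equation of state.** Throughout, $D(H)$ is locally Lipschitz on $\mathbb R$, and is $C^1$ with $dD/dH>0$ for $H>0$. Moreover $D\ge cH^n$ for small $H>0$, for some $n\in(1,3)$.

This includes the polytropes $p\propto\rho^\Gamma$ with $4/3<\Gamma\le2$, in particular that of [2]. The letters $c,C$ denote positive constants.

The metric $g/r^2$ is the product of the unit sphere and a two-metric $\hat g$ of Gaussian curvature $w-1$. Hence $C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}=4w^2/3r^4$. Varying $\int\sqrt{-\hat g}\,w^2$ gives the tensor $\hat g_{ab}(\hat\Box w+\frac12w^2-w)-\hat\nabla_a\hat\nabla_bw$. The $ss$, $tt$ and trace equations, which form the full set, are therefore

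$$x:=z^2+2z\nu-1-r^2P=\kappa X/r^2,\qquad X:=\tfrac12w^2-w-yw', \tag{2.1}$$

$$1-z^2-2z'=r^2D-\kappa\,(w''+\tfrac12w^2-w)/r^2,\qquad 2w-6(z'+z\nu)=r^2T .$$

With hydrostatic equilibrium, they are equivalent to (2.1) together with

$$\begin{aligned}
&r'=zr,\qquad H'=-\nu,\qquad y'=w-1+y^2,\\
&z'=\tfrac13w-z\nu-\tfrac16r^2T,\qquad \nu'=1-y^2-z\nu-\tfrac23w-\tfrac16r^2T,\\
&w''+yw'=m^2r^2\Psi,\qquad \Psi:=w-6z\nu+r^2Q .
\end{aligned}\tag{2.2}$$

The system (2.2) implies $x'=-2zx-\frac23y\Psi$ and $X'=-m^2r^2y\Psi$. So $r^2x-\kappa X$ is constant, and (2.1) holds automatically for solutions with a regular centre.

### 2.2 Exact identities

Put

$$\mu=1-z^2,\qquad W=w/r^2,\qquad \xi=(rw)'/r,\qquad \Phi=\Psi+3x=w-3\mu+r^2D,$$

$$A=m^2+\tfrac13W,\qquad B=m^2-\tfrac23W,\qquad \Theta=A\Psi-\tfrac12w\sigma,\qquad \Pi=B\Phi+\tfrac12w\sigma .$$

Appendix A derives the following identities:

$$3r^2Bx=w(\Psi-r^2\sigma)-2y\xi, \tag{2.3}$$

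$$\xi'=\nu\xi+r^2\Theta=(2y+\nu)\xi+r^2\Pi, \tag{2.4}$$

$$\Phi'=\xi+z\Psi+r^2D',\qquad \Psi'=\xi+(3z-2\nu)\Psi+6zx+r^2D' . \tag{2.5}$$

We also complete the Komar mass $rN\nu$ by a Weyl term, in the spirit of Wald's Noether charge [13]:

$$\mathcal M=rN\nu+\frac\kappa a(w'+yw)=\frac{\frac23\xi+r^2B\nu}{m^2a},\qquad \mathcal M'=\tfrac12r^3NQ+\frac{\kappa w^2}{2a}. \tag{2.6}$$

It vanishes at a regular centre, so $\mathcal M>0$ at every finite $s$. Finally, $K=(1-y^2-\frac23w)/a^2$ satisfies, directly from (2.2),

$$(r\nu)'=r\big(a^2K-\tfrac16r^2T\big),\qquad K'=-\frac{2(w'+yw)}{3a^2}=m^2N^2\nu-\frac{m^2\mathcal M}{a}. \tag{2.7}$$

### 2.3 Solutions near the origin

The centre is at $s=-\infty$, where we normalize $N\to1$ and $re^{-s}\to1$. It is *regular* if $H\to H_c>0$ and

$$k=\frac{1-y}{r^2},\qquad j=\frac\nu{r^2},\qquad \chi=\frac{w'}{m^2r^4},\qquad \omega=\frac w{m^2r^4}$$

have finite limits. Up to terms equal to $r^2$ times a locally Lipschitz function of the unknowns, $r^2$ and $m^2$, the system (2.2) reads

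$$rH_r=0,\quad rk_r=0,\quad rj_r+3j=2k-\tfrac16T,\quad r\chi_r+5\chi=Q-6j,\quad r\omega_r+4\omega=\chi .$$

This leading part is triangular, so the integral equations define a contraction in a weighted supremum norm for small $r$. For given $H_c$ there is thus one regular solution for each $b=j(0)$. It depends continuously on $b$ and $m^2\ge0$, and the five unknowns are differentiable in $r^2$ at $r=0$. To leading order,

$$\nu\simeq br^2,\qquad 1-y\simeq\tfrac32\big(b+\tfrac1{18}T_c\big)r^2,\qquad w\simeq w_4r^4,\qquad w_4=\tfrac3{10}m^2\big(\tfrac16Q_c-b\big). \tag{2.8}$$

A *star* is a solution on all of $\mathbb R$ with a regular centre such that:

- $H>0$ exactly for $s<s_*$, for some finite $s_*$;
- $r\to\infty$, $z\to1$, $w\to0$ and $N\to N_\infty\in(0,\infty)$ as $s\to\infty$.

Its radius is $R_*=r(s_*)$. We call it *monotone* if $\nu>0$ and $\xi>0$ everywhere. In GR one has $\Phi=\Psi=0$ and $\xi=-r^2D'$, so these conditions are the analogue of Buchdahl's hypothesis that pressure and density decrease outwards.

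A monotone star has $w>0$ and $|y|<1$. Indeed $y'=w>0$ at $y=\pm1$, and $y>1$ leads to blow-up at finite $s$.

## 3 The shooting method and the existence of stars

**Theorem 1.** *For every $\alpha>0$ and every central pressure $p_c>0$ there is a monotone star. With $N_\infty=1$, every monotone star has ADM mass*

$$M=\int N\big(\rho+3p+2\alpha\,C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}\big)\,dV>0, \tag{3.1}$$

*where $dV$ is the proper volume element of a static slice. Its metric is not Schwarzschild on any radial interval. There is a constant $S>0$ such that, with $\mathcal Y=(mr)^{-mM}e^{-mr}$,*

$$h=1-\frac{2M}r+\frac{2S\mathcal Y}r\big(1+O(r^{-1})\big),\qquad f=1-\frac{2M}r+mS\mathcal Y\big(1+O(r^{-1})\big). \tag{3.2}$$

The factor $r^{-mM}$ was obtained formally for black holes in [7]. The proof occupies this section.

### 3.1 The trapping region

Let $\mathcal G=\{\nu>0,\ y<1,\ \xi>0\}$. By (2.8), a solution starts in $\mathcal G$ when

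$$b_-:=\max(0,-T_c/18)<b<b_+:=Q_c/6 .$$

This interval is not empty. While the solution stays in $\mathcal G$ it has $w>0$ and $y>-1$.

It cannot blow up in $\mathcal G$ at finite $s$. We have $a\le e^s$, and $N\le e^{H_c}$ in the fluid, so

$$\nu'\le1+\nu-\nu^2+Ce^{2s}.$$

On bounded intervals this controls $\nu$, then $z$, $\ln r$ and $\ln N$. It then controls $w/m^2$, which obeys a linear equation. These bounds are uniform for $b\in(b_-,b_+)$ and bounded $m$.

**Lemma 1.** *Suppose the solution first leaves $\mathcal G$ at $s_0$. Then one of the following holds at $s_0$:*

1. *$\xi>0$, and either $y=1$, $y'>0$ or $\nu=0$, $\nu'<0$;*
2. *$\xi=0$, $\xi'<0$, $\nu>0$ and $y<1$.*

*Proof.* Let $\xi(s_0)>0$. If $y=1$, then $y'=w>0$. Suppose $\nu=\nu'=0$. Then $y=z$, $y'=z'$ and $T'=0$ at $s_0$, and (2.2) gives

$$\nu''=-2zz'-\tfrac23w'-\tfrac13zr^2T=-\tfrac23\xi<0 .$$

This makes $\nu$ negative just before $s_0$, which is impossible.

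Now let $\xi(s_0)=0$. Since $\mathcal M>0$ and $\nu\ge0$, (2.6) gives $\nu>0$ and $B>0$.

Next, $z>0$. Otherwise $-1<y<z\le0$, so $x<0$ by its definition. But (2.3) would give $3r^2Bx=w(w-6z\nu+2r^2P)>0$.

Since $\xi'\le0$, (2.4) gives $\Pi\le0$, hence $\Phi\le0$. Therefore $3\mu\ge w>0$, and $y<z<1$.

It remains to exclude $\xi'(s_0)=0$, that is, $\Theta(s_0)=0$. By (A.1), near $s_0$,

$$\xi'=\nu\xi+r^2\Theta,\qquad \Theta'=c_1\Theta+c_2\xi-G,$$

with continuous $c_1,c_2$. Here $G\ge0$, because $\nu,z,w,B>0$ and $D'\le0$. Zero data at $s_0$ give

$$\xi(s)=\int_s^{s_0}U(s,\tau)\,G(\tau)\,d\tau,\qquad U(s,\tau)=r(\tau)^2(s-\tau)\big(1+o(1)\big),$$

where $U$ is an entry of the fundamental matrix. So $\xi\le0$ just before $s_0$, a contradiction. ∎

### 3.2 The choice of the central parameter

Define two subsets of $(b_-,b_+)$:

- $I_-$: for some $s_1$, $\xi>0$ on $(-\infty,s_1]$, and $\nu(s_1)<0$ or $y(s_1)>1$.
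- $I_+$: for some $s_1$, $\nu>0$ and $y<1$ on $(-\infty,s_1]$, and $\xi(s_1)<0$.

They are disjoint. They are open by (2.8) and continuous dependence. For the same reason they are non-empty, provided their defining conditions hold at $b_-$ and $b_+$ respectively.

At $b_-$ we have $w_4>0$, so $\xi>0$ near the centre. If $T_c<0$, then $y-1=O(r^4)$, and the equation for $y'$ gives $y-1\simeq\frac12w_4r^4>0$. If $T_c\ge0$, then $b=0$, so $N-1$ and $T-T_c$ are $O(r^4)$. Now (2.7) gives $K-\frac16T_c\simeq-\frac53w_4r^2$ and $\nu\simeq-\frac13w_4r^4<0$.

At $b_+$ the leading coefficients of $\nu$ and $1-y$ are positive, and $\Psi=\Psi_4r^4+o(r^4)$. The equation for $x'$, together with (2.4) and (2.5), gives

$$x\simeq-\tfrac19\Psi_4r^4,\qquad \Psi_4=-\tfrac35b_+\frac{dD}{dH}(H_c)<0,\qquad \Phi\simeq\tfrac23\Psi_4r^4,\qquad \xi\simeq\tfrac16m^2\Psi_4r^6<0. \tag{3.3}$$

An interval is connected, so some $b$ lies in neither set. By Lemma 1 its solution never leaves $\mathcal G$, and it therefore exists for all $s$. We now show that any such solution is a star.

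### 3.3 The surface

Suppose $H>0$ for all $s$. Then $\int\nu\,ds\le H_c$, so $N$ is bounded and $r$ changes by a bounded factor on unit intervals. By the equation for $y'$, the integral of $w$ over a unit interval is at most $3$. Since $rw$ increases, $w$ is bounded, and $r\ge c$ for $s\ge0$.

Write (2.6) as

$$\nu=\frac{\mathcal M}{rN}-\kappa W'-\kappa(2z+y)W. \tag{3.4}$$

Integration over $[s,s+1]$ gives $\mathcal M\le C(rH+1/r)$.

If $r$ were bounded along a sequence $s_i\to\infty$, the increasing function $\mathcal M$ would be bounded. But $\mathcal M'\ge c/r^3$, so it would grow by a fixed amount near each $s_i$. Hence $r\to\infty$, and $c\le\mathcal M\le CrH$ for large $s$.

Integrating $\mathcal M'$ over $[s-1,s]$ gives $\mathcal M\ge cr^3H^n$. Thus $H\ge c/r$ and $r^2H^{n-1}\le C$. Together these give $r^{3-n}\le C$, a contradiction. So $H$ vanishes at a finite $s_*$, and $H<0$ afterwards.

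### 3.4 The external field

For $s\ge s_*$ we have $\nu'\le1+\nu-\nu^2$. Hence $\nu$ and $z$ are bounded, and so is $w$, by the argument above.

Since $(zN)'=Nw/3>0$, $z$ can change sign only from negative to positive. If $r$ were bounded, we would have $w\ge c$. Then $z'=w/3-z\nu$ would force $\liminf z>0$, contradicting boundedness. So $r\to\infty$, and

$$\mathcal E=\{s\ge s_*:\ z\ge0,\ mr\ge4\}$$

is a half-line. With $\Lambda=3m^2r^2+w$, equations (2.3)–(2.5) become

$$x=\frac{w\Phi-2y\xi}\Lambda,\qquad \Phi'=\Big(1+\frac{6zy}\Lambda\Big)\xi+z\Big(1-\frac{3w}\Lambda\Big)\Phi,\qquad \xi'=r^2B\Phi+(2y+\nu)\xi. \tag{3.5}$$

**The sign of $\Phi$.** At a zero of $\Phi$ in $\mathcal E$ we have $3\mu=w>0$, so $z<1$ and $\Phi'>0$. Thus if $\Phi\ge0$ at one point of $\mathcal E$, it is positive afterwards. For large $r$ this would give $\Phi'\ge\xi/2$ and $\xi'\ge\frac12m^2r^2\Phi-2\xi$, so $\Phi\to\infty$. But $\Phi=w-3\mu$ is bounded. Hence, on $\mathcal E$,

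$$\Phi<0,\qquad w+|\Phi|=3\mu\le3,\qquad 0\le z<1,\qquad \nu<2,\qquad B>\tfrac78m^2 .$$

**Decay.** The positive function $q=mr|\Phi|/\xi$ obeys

$$q'=mr\Big[\frac B{m^2}q^2-1-\frac{6zy}\Lambda\Big]+\Big(\nu-\frac{3zw}\Lambda\Big)q, \tag{3.6}$$

where $|6zy/\Lambda|<\frac18$ and $3zw/\Lambda<\frac3{16}$. If $q\le\frac12$, then $q'\le-\frac32$ and $q$ reaches zero. If $q\ge2$, then $q'\ge q^2$ and $q$ blows up. So $\frac12<q<2$, and (3.5) gives

$$(\xi/r)'=rB\Phi+y\xi/r\le-\tfrac38m^2r|\Phi|,\qquad 3x\le|\Phi|,\qquad |x|<\frac{5\mu}{mr}. \tag{3.7}$$

Let $\ell$ be proper distance, so that $d\ell=r\,ds\ge dr$. Then $\xi/r\le Ce^{-3m\ell/16}$, and $\xi$, $\Phi$ and $x$ all decay exponentially. Consequently $rw$ increases to a finite limit $6M>0$. Both $\mu$ and $2z\nu=\mu+x$ equal $2M/r$ up to exponentially small terms.

The solution is therefore a star of mass $M$. Since $\mathcal M\to N_\infty M$, integrating (2.6) gives (3.1). The metric is nowhere Schwarzschild, because $\xi>0$.

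**The tail.** Equation (3.6) now reads $dq/d\ell=m(q+1)(q-1)+O(r^{-2})$. As $q$ is bounded, integration from infinity gives $q=1+O(r^{-2})$. Using $d\ell/dr=1+M/r+O(r^{-2})$, we find

$$\frac d{dr}\ln\frac\xi r=-m+\frac{1-mM}r+O(r^{-2}).$$

Hence, for some $S>0$ and with relative errors $O(1/r)$,

$$\xi\simeq\tfrac32m^3Sr^2\mathcal Y,\qquad \Phi\simeq\Psi\simeq-\tfrac32m^2Sr\mathcal Y,\qquad x\simeq-mS\mathcal Y .$$

By (2.5) and the definition of $x$,

$$(r\mu)'=-\tfrac13zr(\Phi+\Psi),\qquad r\frac{d\ln h}{dr}=\frac{1+x}f-1. \tag{3.8}$$

Integrating these from infinity gives (3.2). This proves Theorem 1. ∎

## 4 Global properties of the stars

### 4.1 Which stars are monotone

For causal matter, the condition $\xi>0$ follows from the metric ansatz of [2] and the attractiveness of gravity.

**Theorem 2.** *A star with $dp/d\rho\le1$ in the fluid, and with $z>0$ and $\nu>0$ everywhere, is monotone.*

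*Proof.* Suppose it is not. We first find a point at which

$$w\le0,\qquad w',\ \xi,\ \Phi,\ \Psi<0. \tag{4.1}$$

If $b>b_+$, this holds near the centre, where $w_4<0$ and $\Psi\simeq2\Phi\simeq(Q_c-6b)r^2$. If $b=b_+$, it follows from (3.3).

If $b<b_+$, then $\xi$ has a first zero. There $z,\nu,w,B>0$, so the last step of Lemma 1 gives $\Theta=\Pi<0$. We claim that $\xi,\Theta,\Pi$ are negative afterwards, for as long as $w\ge0$.

While $\Theta<0$, the function $\xi/N$ decreases. So $\xi<0$, and (2.6) gives $B>0$ and $-\xi<\frac32r^2B\nu$.

At a first zero of $\Theta$, with $\Pi\le0$, (2.4) gives $y\xi\ge0$. Causality gives $-D'\ge\nu\sigma$, so in (A.1)

$$G\ge\tfrac34m^2r^2\nu\sigma\ge-\frac{m^2\sigma\xi}{2A}.$$

Thus $\Theta'\le A\xi+o(1)<0$ near that point, which is impossible.

At a first zero of $\Pi$, with $\Theta\le0$, we have $B\Psi\le\frac12w\sigma$, because $B\le A$. Then (A.2) gives $\Pi'\le B\xi+o(1)<0$, which is also impossible. This proves the claim.

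Since $(rw)'=r\xi$ then stays below a negative constant, $w$ reaches zero. There $\Theta=m^2\Psi$, $\Pi=m^2\Phi$ and $w'=\xi$, so (4.1) holds.

Beyond a point satisfying (4.1), none of $\xi,\Phi,\Psi$ can be the first to vanish:

- While $w\le0$ and $\Phi\le0$, (2.4) gives $\xi'\le(2y+\nu)\xi$, so $\xi<0$.
- Where $\Phi=0\ge\Psi$, (2.5) gives $\Phi'\le\xi<0$.
- Where $\Psi=0\ge\Phi$, we have $x\le0$, and (2.5) gives $\Psi'\le\xi<0$.

Hence $(aw')'=m^2r^2a\Psi<0$ from then on. So $w$ is negative and decreasing, which contradicts $w\to0$. ∎

### 4.2 A Buchdahl inequality

**Theorem 3.** *Every monotone star satisfies*

$$2M<\frac89R_*+\frac{21}m .$$

*Proof.* Let $r_1,\mu_1$ be the values at the first point of $\mathcal E$. That point is the surface, or a minimum of $r$, or has $mr=4$. In each case $r_1\le\max(R_*,4/m)$.

By (3.7) and (3.8), $(r\mu)'=zr(\frac23|\Phi|+x)\le r|\Phi|$. So $r\mu+8\xi/(3m^2r)$ is non-increasing on $\mathcal E$, and its limit is $2M$. Since $\xi<2mr|\Phi|<6mr\mu$,

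$$2M<\mu_1\,(r_1+16/m). \tag{4.2}$$

The inequality $y>-1$ means $\nu<1+z$, so $x\le(3z-1)(z+1)$. If $z<\frac13$, then

$$\mu-\tfrac89=\tfrac19(1-3z)(1+3z)\le\tfrac16|x|<\frac1{mr}.$$

If $z\ge\frac13$, then $\mu\le\frac89$. In both cases $\mu_1<\frac89+1/(mr_1)$. Thus $2M<\frac89r_1+17/m$, and the claim follows. ∎

As $\alpha\to0$ this becomes Buchdahl's bound. The next result shows that a term of order $1/m$ is necessary.

### 4.3 The effect of the coupling on the maximum mass

For a fixed equation of state, let $M_{max}$ be the supremum of the masses of all monotone stars.

**Theorem 4.**

*(a) Fix $p_c$ such that $3p<\rho$ for $0<p\le p_c$, and put $R_0=5e^{H_c}/\sqrt{T_c}$. For all sufficiently large $\alpha$, every monotone star with central pressure $p_c$ has an external light ring and satisfies*

$$R_*\le R_0,\qquad \frac1{13m}<M<\frac{11}m,\qquad \frac{N_\infty}{N(s_*)}>\frac{\sqrt2}{3mR_0}.$$

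*(b) For all $\alpha>0$, $M_{max}\le\max(M_0,L/m)$. Here $L$ is a universal constant and $M_0$ depends only on the equation of state.*

The hypothesis of (a) holds for all small $p_c$, since $P\le(e^H-1)D$. With Theorem 1, it follows that $M_{max}$ lies between two universal multiples of $\sqrt\alpha$ for large $\alpha$. Also, at fixed $p_c$ as in (a), the compactness and the surface redshift diverge as $\alpha\to\infty$.

The lower bounds come from the fact that outer light rings cannot be small.

**Lemma 2.** *Consider a monotone star with $T\ge0$. At any point with $y=0$ and $y'\ge0$, one has $m^2r^2(1+r^2P)>\frac29$.*

*Proof.* Label the point by the subscript $0$, and put $u=mr_0\nu_0$. Note that $w_0\ge1$. We first show that

$$\tfrac23w_0-1<u. \tag{4.3}$$

The left side equals $-a_0^2K_0$, so we may assume $K_0<0$. While $K<0$, every zero of $y$ has $y'=w-1>0$. Hence $y>0$ and $a\ge a_0$ in that range.

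Put $Z=N^2-N_0^2$. By (2.7), $K-\frac12m^2Z$ strictly decreases. Since $K\to0$ at infinity, $Z$ reaches $-2K_0/m^2$ while $K$ is still negative. Up to that point, (2.7) also gives

$$\big((r\nu)^2\big)'\le a^4KZ'\le a_0^4\big(K_0+\tfrac12m^2Z\big)Z' .$$

Integration yields $0<r_0^2\nu_0^2-a_0^4K_0^2/m^2$, which is (4.3).

At $y=0$, (2.1) reads $(w_0-1)^2=1+9u^2-3m^2r_0^2(1+r_0^2P)$. By (4.3), $0\le w_0-1<\frac12(1+3u)$. Therefore

$$3m^2r_0^2(1+r_0^2P)>\tfrac34-\tfrac32u+\tfrac{27}4u^2\ge\tfrac23 .\qquad∎$$

*Proof of Theorem 4(a).* Normalize $N=1$ at the centre, and define $\bar s$ by $e^{2\bar s}=25/T_c$. The function $\theta=(1-y)/(1+y)$ obeys

$$(\theta e^{-2s})'=-\frac{2we^{-2s}}{(1+y)^2}.$$

By (2.8) and $b\ge0$, the limit of $\theta e^{-2s}$ at the centre is at least $T_c/24$. The uniform bounds of sections 2.3 and 3.1 give $w\le Cm^2e^{4s}$ for $s\le\bar s$.

If $y\ge0$ on $(-\infty,\bar s]$, we would get $1\ge\theta(\bar s)\ge\frac{25}{24}-Cm^2$. So for small $m$, $y$ is negative at some point before $\bar s$. Let $s_0$ be its next zero, which exists because $y\to1$. Then $y'(s_0)\ge0$, and $a\le e^{\bar s}$ on $(-\infty,s_0]$.

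If $s_0\le s_*$, then $r(s_0)\le e^{\bar s+H_c}=R_0$, which contradicts Lemma 2 for small $m$. So the light ring is external, $R_*\le R_0$, and Lemma 2 gives $r(s_0)>\sqrt2/(3m)$.

Since $rw$ increases to $6M$ and $w(s_0)\ge1$, we get $mM>\sqrt2/18>1/13$. The upper bound on $M$ follows from Theorem 3. Finally,

$$\frac{N_\infty}{N(s_*)}>\frac{r(s_0)}{a(s_0)e^{H_c}}\ge\frac{r(s_0)}{R_0}.\qquad∎$$

*Proof of Theorem 4(b).* Here $c,C,\delta$ are universal. Suppose $mM\ge L$, with $L$ large. The proof of Theorem 3 gives $r_1\ge2M$ and $\mu_1<1$. So $\mathcal E$ starts at the surface, and $R_*\ge2M$.

By (4.2) and (3.7), $cM/R_*\le\nu(s_*)<2$. Normalize $N(s_*)=1$ and put $M_*=\mathcal M(s_*)$. Then (2.6) gives $cM\le M_*\le CR_*$.

Consider the part of the fluid where $s_*-s+H\le1$. There $r/R_*$ and $N$ lie in $[e^{-1},e]$, and $w<6M/r$. Thus $B\ge m^2/2$, and (2.6) gives $\nu<2M_*/(rN)\le C$. This region therefore contains an interval $[s_*-2\delta,s_*]$. Put $s_1=s_*-\delta$.

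Since $Q$ decreases outwards, the matter contribution to $\int\mathcal M'$ on $[s_1,s_*]$ is at most $C$ times that on $[s_1-\delta,s_1]$. The Weyl contribution on $[s_1,s_*]$ is at most $CM_*/L^2$. Hence $\mathcal M(s_1)\ge cM_*$ for large $L$. Integrating (3.4) over $[s_1,s_*]$ gives

$$H(s_1)\ge(c-C/L^2)\,M_*/R_* .$$

We fix $L$ so that the bracket is positive. Then

$$M_*\ge\mathcal M(s_1)\ge cR_*^3\,D\big(H(s_1)\big)\ge c'R_*^{3-n}M_*^n,$$

where $c'$ depends only on the equation of state. So $M_*^{n-1}R_*^{3-n}\le1/c'$. Since $M_*\ge cM$, $R_*\ge2M$ and $1<n<3$, this bounds $M$ by a constant $M_0$. ∎

### 4.4 Discrepancies between mass definitions

Among the masses compared in [2] are the Misner–Sharp mass $M_{MS}=\frac12r(1-f)$, the redshift mass $M_{New}=\frac12r(1-h)$ and the Keplerian mass $M_{Kep}=\frac12r^2\,dh/dr$. By (3.2) and (3.8), with relative errors $O(1/r)$,

$$M-M_{New}\simeq S\mathcal Y,\qquad M-M_{MS}\simeq\tfrac12mrS\mathcal Y,\qquad M-M_{Kep}\simeq mrS\mathcal Y .$$

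Since $S>0$, the discrepancy is present for every monotone star, however strong its field. At large $r$ it always has the ordering

$$M_{Kep}<M_{MS}<M_{New}<M .$$

The factor $(mr)^{-mM}$ in $\mathcal Y$ also shows that a Yukawa charge fitted to the linearized metric depends on the matching radius.

## 5 Conclusions

Einstein–Weyl stars exist at every coupling and every central pressure. Three numerical findings of [2] now hold as theorems in this theory: the Weyl term gives a repulsive tail, it raises the maximum mass at large coupling, and it separates the quasi-local masses. In addition, the maximum mass scales as $\sqrt\alpha$, and Buchdahl's inequality survives with a correction of the order of the Compton wavelength of the ghost.

The bounds apply to monotone stars, which include all causal stars with increasing $r$ and $N$. The constants are not optimal. We have not treated $\beta\neq0$, where a second shooting parameter appears, and we make no claim about uniqueness or stability.

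## A Derivation of the identities

The definition of $x$ gives

$$1-y^2=4z\nu-\nu^2-x-r^2P,\qquad yz-1=x-3z\nu+r^2P .$$

Insert the second relation in $X=w(\frac12w-1+yz)-y\xi$ and use (2.1). This gives (2.3). The first relation and (2.2) give

$$(z\nu)'=\tfrac13(\nu-2z)w+z\nu(3z-2\nu)-zx-zr^2P-\tfrac16(z+\nu)r^2T .$$

With $P'=-\nu\sigma$, this yields the equations for $x'$ and $\Psi'$, and hence for $\Phi'$.

Differentiating $\xi=w'+zw$ gives

$$\xi'=m^2r^2\Psi+\nu\xi+\tfrac13w\big(w-6z\nu-\tfrac12r^2T\big).$$

This is the first form of (2.4), because $Q+\frac12T=\frac32\sigma$. The second form follows from (2.3).

The derivative in (2.6) follows from (2.1) and

$$(rN\nu)'=rN\big(\tfrac12r^2Q-x-\tfrac23\Psi\big),\qquad \Big(\frac{w'+yw}a\Big)'=\frac{m^2r^2\Psi+X+\frac12w^2}a .$$

Finally, suppose $A,B>0$. Differentiate $\Theta$ and $\Pi$ using (2.5) and

$$w'=\xi-zw,\qquad W'=\xi/r^2-3zW,\qquad \sigma'=D'-\nu\sigma .$$

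In $\Theta'$, eliminate $x$ by (2.3) and set $\Psi=(\Theta+\frac12w\sigma)/A$. In $\Pi'$, set $\Phi=(\Pi-\frac12w\sigma)/B$. The results are

$$\begin{aligned}
\Theta'&=c_1\Theta+\Big(A-\frac{m^2\sigma}{2A}-\frac{4zyA}{r^2B}\Big)\xi-G,\\
G&=-r^2\Big(m^2-\frac W6\Big)D'+w\sigma\Big(\frac\nu2+\frac{zW}{2A}+\frac{zW}B\Big),
\end{aligned}\tag{A.1}$$

with $c_1=A'/A+3z-2\nu+2zW/B$, and

$$\Pi'=\frac{B'}B\Pi+\Big(B+\frac\sigma2+\frac{W\sigma}{3B}\Big)\xi+zB\Psi+r^2\Big(m^2-\frac W6\Big)D'-w\sigma\Big(\frac{z+\nu}2+\frac{zW}B\Big). \tag{A.2}$$

All these functions are locally Lipschitz, and the identities containing $D'$ hold away from the surface.

## References

1. K. S. Stelle, Phys. Rev. D 16 (1977) 953; Gen. Rel. Grav. 9 (1978) 353.
2. A. Bonanno and S. Silveravalle, *The gravitational field of a star in quadratic gravity*, arXiv:2106.00558.
3. S. Silveravalle and A. Zuccotti, *The phase diagram of Einstein-Weyl gravity*, arXiv:2210.13877.
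4. W. Nelson, Phys. Rev. D 82 (2010) 104026.
5. H. Lü, A. Perkins, C. N. Pope and K. S. Stelle, Phys. Rev. D 92 (2015) 124019.
6. A. Salvio and H. Veermäe, *Horizonless ultracompact objects and dark matter in quadratic gravity*, arXiv:1912.13333.
7. K. Goldstein and V. Jejjala, *A computer assisted existence proof for a non-Schwarzschild black hole in Einstein–Weyl gravity*, arXiv:2609.21797.
8. A. D. Rendall and B. G. Schmidt, Class. Quantum Grav. 8 (1991) 985.
9. T. Ramming and G. Rein, arXiv:1203.2590.
10. H. A. Buchdahl, Phys. Rev. 116 (1959) 1027.
11. J. Podolský, R. Švarc, V. Pravda and A. Pravdová, *Black holes and other exact spherical solutions in Quadratic Gravity*, arXiv:1907.00046.
12. T. Ważewski, Ann. Soc. Polon. Math. 20 (1947) 279.
13. R. M. Wald, Phys. Rev. D 48 (1993) R3427.
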